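# Dense surface groups without local compactness: the optimal genus, and a counterexample for limit groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a nondiscrete free subgroup of rank $r\ge2$ in a topological group that is locally compact or completely metrizable. We show that for every $g\ge r+1$ there is a surface group of genus $g$ between $F$ and its closure. This was known for locally compact groups and $g\ge 2r$. We prove that the bound $r+1$ is optimal for Polish groups, and that a nondiscrete Polish group has a dense surface group if and only if it has a dense nonabelian free subgroup of finite rank. We also disprove the conjecture of Barlev and Gelander that a locally compact group with a dense $F_2$ contains a dense copy of every nonabelian limit group.

## 1. Introduction

Topological groups are Hausdorff. A *surface group* is the fundamental group
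$$\Gamma_g=\langle a_1,b_1,\dots,a_g,b_g\mid [a_1,b_1]\cdots[a_g,b_g]\rangle$$
of a closed orientable surface of genus $g\ge2$, where $[a,b]=aba^{-1}b^{-1}$. A *limit group* is a finitely generated fully residually free group.

### Previous results

Breuillard, Gelander, Souto and Storm [BGSS, Theorem 1.1] proved that a compact group has a dense nonabelian free subgroup of finite rank if and only if it has a dense surface group. Their Theorem 1.2 states that a nondiscrete free subgroup of rank $r\ge 2$ of a locally compact group lies in a surface subgroup of genus $2r$.

Barlev and Gelander [BG, Theorem 1.7] corrected the proof of the latter theorem and extended it to every genus $g\ge2r$. To my knowledge this is the best general result. They reached $g\ge r$ for dense embeddings in compact groups and in algebraic groups over local fields of characteristic zero [BG, Theorems 1.2 and 1.4]. For those two classes they also proved the following conjecture, which is still cited as a conjecture in [AGG].

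**Conjecture** [BG, Conjecture 1.1]. A (nondiscrete) locally compact group with a dense $F_2$ contains a dense copy of every nonabelian limit group.

Beyond locally compact groups, dense surface groups have been constructed in particular cases. These include the infinite symmetric group [K] and isometry groups of bounded Urysohn spaces [FLMM].

### New results

**Theorem A.** *Let $G$ be a locally compact or completely metrizable group, and let $F\le G$ be a nondiscrete free subgroup of finite rank $r\ge2$. For every $g\ge r+1$ there is a subgroup $\Gamma\cong\Gamma_g$ with $F\le\Gamma\le\overline F$.*

This lowers $2r$ to $r+1$, a strict improvement for every $r\ge2$, and it applies to every Polish group. In this generality the bound is optimal.

**Theorem B.** *For every $r\ge2$ there is a nondiscrete Polish group that has a dense free subgroup of rank $r$, and that contains a dense copy of $\Gamma_g$ if and only if $g\ge r+1$.*

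There is also a converse to Theorem A.

**Theorem C.** *Let $G$ be completely metrizable, and let $\Lambda\le G$ be a nondiscrete subgroup generated by $d$ elements. Suppose that $\Lambda$ is abstractly isomorphic to a torsion-free Zariski dense subgroup of $\mathrm{PSL}_2(\mathbb C)$. Then $\overline\Lambda$ has a dense free subgroup of rank $d+1$.*

Nonabelian limit groups satisfy this algebraic hypothesis [BG, Corollary 1.5]. Theorems A and C therefore give the following.

**Corollary.** *For a nondiscrete completely metrizable group $G$, the following are equivalent:*

1. *$G$ has a dense nonabelian free subgroup of finite rank;*
2. *$G$ has a dense surface group;*
3. *$G$ has a dense nonabelian limit group.*

The conjecture itself is false.

**Theorem D.** *There is a nondiscrete, second countable, totally disconnected, locally compact group with a dense $F_2$ and no dense copy of the limit group $\mathbb Z^2*\mathbb Z$. It also has no dense copy of any of the limit groups $\mathbb Z^2*\cdots*\mathbb Z^2$.*

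I do not determine whether genus $r$ can always be reached in the locally compact case. No smaller genus can. Indeed, a homomorphism from $\Gamma_g$ with dense image in the free pro-$p$ group of rank $r$ gives an $r$-dimensional isotropic subspace of $H^1(\Gamma_g;\mathbb F_p)$, so $g\ge r$.

### Method

Combining Dehn twists, Baumslag's lemma and Baire's theorem is the idea of [BGSS]. There one twists along a curve whose image lies in a compact or one-parameter subgroup, and such subgroups need not exist in a Polish group.

We twist instead along a curve that the given representation *kills*. The twist fixes that representation but moves a family of representations through it, parametrized by a free variable $t$. We first twist, and only afterwards substitute a small element of $F$ for $t$. No structure theory of topological groups is needed.

## 2. A deformation principle

We use three standard facts.

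**(F1)** (Baumslag [Ba]; see [BGSS, Lemma 2.1].) Let $v,h_1,\dots,h_k$ lie in a free group, with $v$ commuting with no $h_i$. Then $v^{n_1}h_1\cdots v^{n_k}h_k\ne1$ whenever all $|n_i|$ are large enough.

**(F2)** (Zieschang, Jaco; see [J], [LR].) A free quotient of $\Gamma_g$ has rank at most $g$. If $\Gamma_g/L$ is free of rank $g$, then $L$ is the image of $\langle\!\langle b_1,\dots,b_g\rangle\!\rangle$ under an automorphism of $\Gamma_g$. Hence $L$ is the kernel of $\pi_1\Sigma\to\pi_1H$ for some handlebody $H$ bounded by the surface $\Sigma$.

**(F3)** (Kurosh.) If $C$ is a free factor of a free group and $J$ is a subgroup, then $C\cap J$ is a free factor of $J$.

Put $\mathbf P=\mathrm{PSL}_2(\mathbb C)$. Its proper Zariski closed subgroups are virtually solvable, so its nonabelian free subgroups are Zariski dense. For a group $\Lambda$ and $u\in\Lambda$, let
$$\mathrm{ev}_u:\Lambda*\langle t\rangle\to\Lambda$$
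be the identity on $\Lambda$ and send $t$ to $u$. Juxtaposition of homomorphisms means composition.

The first lemma is classical.

**Lemma 2.1.** *If $1\neq w\in\mathbf P*\langle t\rangle$, then $\{u\in\mathbf P:\mathrm{ev}_u(w)\ne1\}$ is nonempty and Zariski open.*

*Proof.* Openness is clear. So is nonemptiness if $w$ is conjugate into one of the factors. Otherwise we may assume $w=t^{m_1}h_1\cdots t^{m_k}h_k$ with all $m_j\ne0$ and $h_j\ne1$.

Choose a pair of points of the projective line that is disjoint from its image under each $h_j$, and take these points as $0,\infty$. Then lifts of the $h_j$ to $\mathrm{SL}_2(\mathbb C)$ have no zero entries. For $u=\mathrm{diag}(s,s^{-1})$, the trace of $\mathrm{ev}_u(w)$ is a Laurent polynomial in $s$. Its coefficient of $s^{\sum|m_j|}$ is a product of entries of the $h_j$, so the trace is not constant. ∎

**Lemma 2.2.** *Let $\Lambda\le\mathbf P$ be Zariski dense, and give $\Lambda$ any nondiscrete group topology. Then every neighbourhood of $1$ in $\Lambda$ is Zariski dense in $\mathbf P$.*

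*Proof.* By Noetherianity, choose a neighbourhood $V$ of $1$ whose Zariski closure $Z$ is minimal. Every smaller neighbourhood has Zariski closure $Z$, so the Zariski closure of every neighbourhood contains $Z$.

Taking a symmetric neighbourhood $W$ with $WW\subseteq V$ shows that $Z$ is a subgroup. Considering $\lambda V\lambda^{-1}$ shows that $\lambda Z\lambda^{-1}\supseteq Z$ for all $\lambda\in\Lambda$. Thus $Z$ is normalized by $\Lambda$, and hence by $\mathbf P$. Since $V\ne\{1\}$ and $\mathbf P$ is simple, $Z=\mathbf P$. ∎

For a finitely generated group $\Delta$, we regard $\mathrm{Hom}(\Delta,G)$ as a closed subset of a finite power of $G$. If $G$ is locally compact or completely metrizable, every closed subset of $\mathrm{Hom}(\Delta,G)$ is a Baire space.

**Proposition 2.3.** *Let $G$ be locally compact or completely metrizable. Let $\Lambda\le G$ be nondiscrete and abstractly isomorphic to a Zariski dense subgroup of $\mathbf P$. Let $\Delta$ be finitely generated, let $\varphi:\Delta\to\Lambda$ be a homomorphism, and let $\mathcal A\le\mathrm{Aut}(\Delta)$. Put $E=\{\varphi\alpha:\alpha\in\mathcal A\}$.*

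*Suppose that for every $\delta\in\Delta\smallsetminus\{1\}$ there is a homomorphism $\Psi:\Delta\to\Lambda*\langle t\rangle$ such that*
$$\Psi(\delta)\ne1,\qquad \mathrm{ev}_1\Psi=\varphi,\qquad \mathrm{ev}_u\Psi\in E\ \text{ for all }u\in\Lambda .$$
*Then the injective homomorphisms form a dense $G_\delta$ subset of the closure $\overline E\subseteq\mathrm{Hom}(\Delta,G)$.*

*Proof.* By Baire's theorem it suffices to show, for each $\gamma\ne1$, that the open set $O_\gamma=\{\rho\in\overline E:\rho(\gamma)\ne1\}$ has every $\varphi\alpha\in E$ in its closure.

Choose $\Psi$ for $\delta=\alpha(\gamma)$. The map $u\mapsto\mathrm{ev}_u\Psi\alpha$ from $\Lambda$ to $E$ is continuous for the topologies induced by $G$, and it sends $1$ to $\varphi\alpha$. By Lemmas 2.1 and 2.2, every neighbourhood of $1$ in $\Lambda$ contains some $u$ with $\mathrm{ev}_u(\Psi\alpha(\gamma))\ne1$. For such $u$ we have $\mathrm{ev}_u\Psi\alpha\in O_\gamma$. ∎

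**Lemma 2.4.** *Under the hypotheses of Theorem A, there is a free group $F'$ of rank $r+1$ with $F\le F'\le\overline F$.*

*Proof.* Apply Proposition 2.3 with $\Lambda=F$, $\Delta=F*\langle t\rangle$, $\varphi=\mathrm{ev}_1$ and $\Psi=\mathrm{id}$. Take for $\mathcal A$ the automorphisms that fix $F$ pointwise and send $t\mapsto ut$, with $u\in F$. Every element of $\overline E$ is the identity on $F$ and has image in $\overline F$. ∎

## 3. Proof of Theorem A

By Lemma 2.4 it suffices to treat $g=r+1$. Let $x_1,\dots,x_r$ be a basis of $F$.

Double a disc with $r$ holes along its boundary, and add a handle to the second half. The result is a closed orientable surface $\Sigma$ of genus $r+1$. By van Kampen's theorem its fundamental group is
$$\Gamma=\langle x_1,\dots,x_r,z_1,\dots,z_r,a,b\mid y_1\cdots y_r[a,b]=x_1\cdots x_r\rangle,\qquad y_i:=z_ix_iz_i^{-1}.$$

The element $c=[a,b]$ is represented by the simple closed curve that cuts off the handle. The two sides $\Sigma^\pm$ have free fundamental groups $\Gamma^+=\langle a,b\rangle$ and $\Gamma^-=\langle x_i,z_i:1\le i\le r\rangle$, and
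$$\Gamma=\Gamma^-*_{\langle c\rangle}\Gamma^+ .$$
The centralizer of $c$ in each factor is $\langle c\rangle$.

For commuting $u,v\in F*\langle t\rangle$, define a homomorphism $\varphi_{u,v}$ on $\Gamma$ by
$$x_i\mapsto x_i,\qquad z_i\mapsto1,\qquad a\mapsto u,\qquad b\mapsto v .$$
Let $\mathcal A$ be the group of automorphisms of $\Gamma$ fixing every $x_i$, and put $E=\varphi_{1,1}\mathcal A\subseteq\mathrm{Hom}(\Gamma,F)$.

### Step 1. Sliding the handle

**Lemma 3.1.** *For each $u\in F$ there is $\pi_u\in\mathcal A$ with $\pi_u(b)=b$ and $\varphi_{1,1}\pi_u=\varphi_{u,1}$. Moreover $\varphi_{1,u}\in E$.*

*Proof.* For $1\le i\le r$ put
$$X_i=x_i\cdots x_r,\qquad Y_i=y_i\cdots y_r,\qquad P_i=Y_i\,aba^{-1}.$$
Define
$$\sigma_i:\ z_k\mapsto P_iz_k\ \ (k\ge i),\quad a\mapsto P_ia;\qquad\qquad \tau_i:\ z_k\mapsto Y_iz_k\ \ (k\ge i),$$
with all other generators fixed.

The substitution $\sigma_i$ conjugates $y_i,\dots,y_r$ and $aba^{-1}$ by their product $P_i$, so it fixes $P_i$. Likewise $\tau_i$ fixes $Y_i$. Both therefore preserve the relation, whose left side is $y_1\cdots y_{i-1}P_ib^{-1}$. Their inverses are given by the same formulas with $P_i^{-1}$ and $Y_i^{-1}$. So $\sigma_i,\tau_i\in\mathcal A$, and both fix $b$.

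The map $\varphi_{u,1}\sigma_i$ sends $z_k\mapsto X_i$ for $k\ge i$, $a\mapsto X_iu$ and $Y_i\mapsto X_i$. Hence
$$\varphi_{u,1}\,\sigma_i\tau_i^{-1}=\varphi_{X_iu,\,1}\qquad\text{for all }u\in F .$$
The $X_i$ generate $F$, so the first assertion follows.

The substitutions $b\mapsto ba$ and $a\mapsto ab^{-1}$ each preserve $[a,b]$, so they define elements of $\mathcal A$. Precomposing with them in turn takes $\varphi_{u,1}$ to $\varphi_{u,u}$ and then to $\varphi_{1,u}$. ∎

### Step 2. A family that is injective on both sides of $c$

Let $h=x_1^2\cdots x_r^2$. It lies in no proper free factor of $F$, because the nonorientable surface group $F/\langle\!\langle h\rangle\!\rangle$ is neither cyclic nor a nontrivial free product. Define the epimorphism
$$\Psi=\varphi_{1,t}\,\pi_h:\Gamma\to F*\langle t\rangle .$$
By Lemma 3.1,
$$\Psi(b)=t,\qquad \mathrm{ev}_1\Psi=\varphi_{h,1},\qquad \mathrm{ev}_u\Psi=\varphi_{1,u}\pi_h\in E\quad(u\in F).\tag{1}$$

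**Lemma 3.2.** *The element $\Psi(c)$ lies in no proper free factor of $F*\langle t\rangle$.*

*Proof.* Since $\mathrm{ev}_1\Psi(a)=h\ne1$, the element $\Psi(a)$ is not a power of $t$. So $J=\langle\Psi(a),t\rangle$ is free of rank two, and $\Psi(c)$ is a nontrivial element of $[J,J]$.

Suppose that $\Psi(c)$ lies in a proper free factor $C$. By (F3), $C\cap J$ is a free factor of $J$. Cyclic free factors of $J$ meet $[J,J]$ trivially, so $J\le C$.

In particular $t\in C$, and (F3) gives $C=\langle t\rangle*C'$. Thus
$$F*\langle t\rangle=\langle t\rangle*C'*C''\qquad\text{with }C''\ne1 .$$
The kernel of $\mathrm{ev}_1$ is the normal closure of $t$, so $\mathrm{ev}_1$ maps $C'*C''$ isomorphically onto $F$. Then $h=\mathrm{ev}_1\Psi(a)$ lies in the proper free factor $\mathrm{ev}_1(C')$ of $F$, a contradiction. ∎

**Lemma 3.3.** *The map $\Psi$ is injective on $\Gamma^+$ and on $\Gamma^-$.*

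*Proof.* The rank of $F*\langle t\rangle$ equals the genus of $\Sigma$. By (F2), we may identify $\Psi$ with $\pi_1\Sigma\to\pi_1H$ for a handlebody $H$ bounded by $\Sigma$.

Suppose that $\Psi$ is not injective on $\Gamma^\pm$. The loop theorem [H, Chapter 4] gives a properly embedded disc in $H$ whose boundary lies in the interior of $\Sigma^\pm$ and is not null-homotopic there. Its boundary is then essential in $\Sigma$ and disjoint from the curve $c$.

Cutting $H$ along the disc gives one or two handlebodies, whose fundamental groups are proper free factors of $\pi_1H$. The curve $c$ lies in one of them. This contradicts Lemma 3.2. ∎

### Step 3. Twisting

Let $T\in\mathcal A$ be the Dehn twist that fixes $\Gamma^-$ pointwise and conjugates $\Gamma^+$ by $c$. Put $\Psi_n=\Psi T^n$. Since $\varphi_{h,1}(c)=1$, we have $\varphi_{h,1}T=\varphi_{h,1}$. By (1), for every $n$,
$$\mathrm{ev}_1\Psi_n=\varphi_{h,1},\qquad \mathrm{ev}_u\Psi_n\in E\quad(u\in F).$$

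We claim that for each $\delta\ne1$ we have $\Psi_n(\delta)\ne1$ for all large $n$. If $\delta$ is conjugate into $\Gamma^\pm$, this follows from Lemma 3.3. Otherwise $\delta$ is conjugate to a product $\beta_1\gamma_1\cdots\beta_k\gamma_k$ with $\beta_j\in\Gamma^+\smallsetminus\langle c\rangle$ and $\gamma_j\in\Gamma^-\smallsetminus\langle c\rangle$. With $v=\Psi(c)$, the image of this product under $\Psi_n$ is
$$v^n\Psi(\beta_1)v^{-n}\Psi(\gamma_1)\cdots v^n\Psi(\beta_k)v^{-n}\Psi(\gamma_k).$$
By Lemma 3.3, no $\Psi(\beta_j)$ or $\Psi(\gamma_j)$ commutes with $v$. The claim follows from (F1).

Since $E=\varphi_{h,1}\mathcal A$, Proposition 2.3 gives an injective $\rho\in\overline E$. Every element of $\overline E$ sends $x_i$ to $x_i$ and has image in $\overline F$. Hence $F\le\rho(\Gamma)\le\overline F$. This proves Theorem A. ∎

## 4. Proof of Theorem C

Choose nontrivial generators $\lambda_1,\dots,\lambda_d$ of $\Lambda$, allowing repetitions. Necessarily $d\ge2$. Let $\Phi$ be free on $e_1,\dots,e_d$, put $\Delta=\Phi*\langle s\rangle$, and define $\varphi:\Delta\to\Lambda$ by $e_i\mapsto\lambda_i$ and $s\mapsto1$. Let $R=\Phi\cap\ker\varphi$. If $R=1$, Lemma 2.4 applies, so assume $R\ne1$. Put $E=\varphi\,\mathrm{Aut}(\Delta)$.

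Define $\theta:\Phi\to\Lambda*\langle t\rangle$ by $\theta(e_i)=t^i\lambda_it^{-i}$. It is injective, because the $\lambda_i$ have infinite order and the groups $t^i\Lambda t^{-i}$ generate their free product. For $v\in R$, extend $\theta$ to $\Psi_v:\Delta\to\Lambda*\langle t\rangle$ by
$$\Psi_v(s)=\theta(v)\,t .$$
We check the hypotheses of Proposition 2.3 for this family.

Clearly $\mathrm{ev}_1\Psi_v=\varphi$. Given $u\in\Lambda$, choose $\tilde u\in\Phi$ with $\varphi(\tilde u)=u$. Then $\mathrm{ev}_u\Psi_v=\varphi\nu\alpha\beta\in E$, where the automorphisms
$$\nu:s\mapsto\tilde us,\qquad \alpha:e_i\mapsto s^ie_is^{-i}\ \ (1\le i\le d),\qquad \beta:s\mapsto vs$$
fix the generators not mentioned.

Now let $1\ne\delta\in\Delta$. By Lemma 2.1 and Baire's theorem in $\mathbf P$, an embedding $\Lambda\le\mathbf P$ extends to an embedding $\Lambda*\langle t\rangle\le\mathbf P$. The group $\theta(R)$ is nonabelian free, so the coset $\theta(R)t$ is Zariski dense in $\mathbf P$. Apply Lemma 2.1 to the nontrivial element $(\theta*\mathrm{id})(\delta)$ of $\mathbf P*\langle s\rangle$. It gives $v\in R$ with $\Psi_v(\delta)\ne1$.

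By Proposition 2.3, the injective homomorphisms are comeagre in $\overline E$. For each $i$ and each $m\ge1$, consider the set of $\rho\in\overline E$ whose image meets the open ball of radius $1/m$ about $\lambda_i$. This set is open, and it contains $E$, since elements of $E$ have image $\Lambda$. So some injective $\rho\in\overline E$ lies in all these sets. Its image is a dense free subgroup of $\overline\Lambda$ of rank $d+1$. ∎

## 5. Proof of Theorem B

Fix $r\ge2$, and let $F$ be free of rank $r$. The group will be the completion of $F$ along the quotients $F/\langle\!\langle w^{2^k}\rangle\!\rangle$ for a suitable $w$. We show that homomorphisms from $\Gamma_r$ to deep quotients lift to $F$, and that the kernels of the lifts do not depend on $k$.

### 5.1. Lifting

The next lemma uses the familiar Euler characteristic argument for cancellation diagrams on surfaces; compare [S], [C].

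**Lemma 5.1.** *Let $1\ne w\in F$ and $n\ge24g$. Every homomorphism $\varphi:\Gamma_g\to F/\langle\!\langle w^n\rangle\!\rangle$ lifts to $F$.*

*Proof.* We may assume that $w$ is cyclically reduced, of length $\ell$. Let $\Sigma$ be the closed surface of genus $g$. Consider pairs $(\Sigma_0,\theta)$, where $\Sigma_0$ is $\Sigma$ with $V\ge0$ holes and $\theta:\pi_1\Sigma_0\to F$ is a homomorphism such that:

- $\theta$ lifts the composite of $\pi_1\Sigma_0\to\Gamma_g$ with $\varphi$;
- $\theta$ sends each boundary loop to a conjugate of $w^{\pm n}$.

Such pairs exist: lift the images of the generators, and write the image of the surface relator as a product of conjugates of $w^{\pm n}$. Choose a pair with $V$ minimal, and suppose that $V\ge1$.

Represent $\theta$ by a map from $\Sigma_0$ to the rose with $r$ petals. Take it to be an immersion on the boundary and transverse to the midpoints of the petals. The preimage of the midpoints consists of circles and exactly $Vn\ell/2$ disjoint proper arcs. No arc cuts off a disc, because a nonconstant immersed path in a graph is not null-homotopic relative to its endpoints.

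The arcs therefore fall into at most
$$-3\chi(\Sigma_0)=3(2g-2+V)\le6gV$$
parallelism classes. Some class contains at least $n\ell/(12g)\ge\ell+1$ arcs. Its outermost arcs bound a rectangle whose other two sides lie in $\partial\Sigma_0$. These two sides map to immersed paths of length at least $\ell$. The paths are homotopic relative to their endpoints, so they coincide.

Let $\eta$ be the arc at which these two sides start, and let $v$ be the loop formed by the initial segment of length $\ell$ of their common image. Exactly one of the two sides follows the boundary orientation of $\Sigma_0$. So the oriented boundary loops based at the ends of $\eta$ read $v^n$ and $v^{-n}$. These are not conjugate in a free group, so $\eta$ joins distinct boundary components.

A regular neighbourhood of $\eta$ and these two components is a pair of pants, and $\theta$ kills its third boundary curve. Replace this pair of pants by a disc. We obtain a pair as above with $V-2$ holes, contradicting minimality. Hence $V=0$. ∎

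### 5.2. A negatively curved complex with one large cell

Putting hyperbolic metrics on small cancellation complexes is an idea of Gromov; see [Br]. We need an explicit example. *Area* means two-dimensional Hausdorff measure.

**Lemma 5.2.** *For every $K>0$ there are a finite, piecewise hyperbolic, locally $\mathrm{CAT}(-1)$ two-complex $X$ with one vertex, and an open two-cell $D\subset X$, such that:*

1. *$\pi_1(X\smallsetminus D)\cong F$;*
2. *$D$ is attached along a nontrivial element $w\in F$ whose image in $H_1(F;\mathbb Z/2)$ is zero;*
3. *$D$ has area greater than $K$.*

*Proof.* Let $m\ge3$ be odd. Start with a rose with petals $e_1,\dots,e_{3m}$ and $f_1,\dots,f_{r-2}$. Attach pentagons along the words
$$e_j\,e_{j+2}\,e_j\,e_{j+1}\,e_j\qquad(1\le j\le3m-2).$$
The $j$-th relation expresses $e_{j+2}$ in terms of $e_j$ and $e_{j+1}$. So the fundamental group is free on $e_1,e_2,f_1,\dots,f_{r-2}$.

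Take an Eulerian circuit in the complete directed graph, without loops, on the $m$ vertices $e_3,e_6,\dots,e_{3m}$. Its successive vertices spell a positive cyclic word of length $M=m(m-1)$. Attach $D$ along this word. Each letter occurs $m-1$ times, so the resulting element $w$ is zero in mod $2$ homology.

All attaching words are positive, so the link of the vertex is bipartite. The cyclic two-letter subwords of the $j$-th pentagon are
$$e_je_{j+2},\quad e_{j+2}e_j,\quad e_je_{j+1},\quad e_{j+1}e_j,\quad e_je_j .$$
Those of $D$ are pairwise distinct and have indices differing by at least $3$. No two-letter subword is repeated, so the link is a simple bipartite graph and has girth at least $4$.

Make each pentagon regular, right-angled and hyperbolic, with side length $\ell_0$. Make $D$ the regular hyperbolic $M$-gon with the same side length. Its angle $\vartheta_M$ satisfies
$$\sin(\vartheta_M/2)=\frac{\cos(\pi/M)}{\cosh(\ell_0/2)} .$$
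So $\vartheta_M\ge\pi/2$, and $\vartheta_M$ is bounded away from $\pi$. Every embedded cycle in the link has length at least $2\pi$. By the link condition [BH, Chapter II.5], $X$ is locally $\mathrm{CAT}(-1)$.

In particular $X$ is aspherical. This forces $w\ne1$, since otherwise $X\simeq(X\smallsetminus D)\vee S^2$. Finally, the area $M(\pi-\vartheta_M)-2\pi$ of $D$ tends to infinity with $m$. ∎

### 5.3. Uniqueness of the kernel

**Proposition 5.3.** *There is $1\ne w\in F$ such that $Q=F/\langle\!\langle w\rangle\!\rangle$ surjects onto $(\mathbb Z/2)^r$ and has the following property. For every epimorphism $\varphi:\Gamma_r\to Q$, there is at most one normal subgroup $L$ of $\Gamma_r$ with $L\le\ker\varphi$ and $\Gamma_r/L$ free of rank $r$.*

The idea, as with Thurston's pleated surfaces, is that a straightened surface has bounded area and so cannot cover $D$.

*Proof.* The group $\mathrm{Aut}(\Gamma_r)$ is finitely generated. Fix a finite symmetric generating set $\Omega$. Let $B\subset\Gamma_r$ be a ball about $1$ in the standard word metric, of radius at least $4r$, that contains the images of the standard generators under all elements of $\Omega$. Take $X,D,w$ from Lemma 5.2 with $K=2\pi|B|^2$. Then $Q=\pi_1X$ surjects onto $(\mathbb Z/2)^r$.

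*Straightening.* Each $q\in Q$ is represented by a unique locally geodesic loop $\gamma_q$ based at the vertex. The union of these countably many loops has area zero.

By Reshetnyak's majorization theorem [R], a geodesic triangle in a $\mathrm{CAT}(-1)$ space is filled by a $1$-Lipschitz image of its solid hyperbolic comparison triangle. Apply this in the universal cover of $X$ and project. For $q,q'\in Q$ we obtain a set $Z(q,q')\subseteq X$, of area at most $\pi$, inside which $\gamma_q\gamma_{q'}$ is homotopic to $\gamma_{qq'}$ relative to the vertex.

Let $\varphi:\Gamma_r\to Q$ be an epimorphism. Call $p\in D$ *good for $\varphi$* if it lies on no $\gamma_q$ and in no $Z(\varphi(\beta),\varphi(\beta'))$ with $\beta,\beta'\in B$. The points of $D$ that are not good have total area at most $\pi|B|^2$. So any two epimorphisms have a common good point.

Let $S$ be a nonempty finite set of points good for $\varphi$. The group $\pi_1(X\smallsetminus S)\cong F*F_{|S|-1}$ is free. The map
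$$B\to\pi_1(X\smallsetminus S),\qquad\beta\mapsto[\gamma_{\varphi(\beta)}],$$
respects inverses and all products that stay in $B$. Since $B$ contains all prefixes of the surface relator, this map extends to a homomorphism
$$\varphi_S:\Gamma_r\to\pi_1(X\smallsetminus S)$$
lifting $\varphi$. The image of $\varphi_S$ is free and surjects onto $(\mathbb Z/2)^r$. By (F2), it has rank exactly $r$.

*Independence of $S$.* If $S\subseteq S'$, then $\ker\varphi_{S'}\le\ker\varphi_S$. Both quotients are free of rank $r$, and such groups are Hopfian, so the kernels are equal. Comparing any two sets with their union, we see that $L(\varphi):=\ker\varphi_S$ does not depend on $S$.

*Equivariance.* Let $\alpha\in\Omega$, and let $p$ be good for both $\varphi$ and $\varphi\alpha$. For a standard generator $e$ we have $\alpha(e)\in B$, so
$$(\varphi\alpha)_{\{p\}}(e)=[\gamma_{\varphi\alpha(e)}]=\varphi_{\{p\}}(\alpha(e)).$$
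Hence
$$L(\varphi\alpha)=\alpha^{-1}(L(\varphi)).\tag{2}$$
This holds for every epimorphism $\varphi$, so by induction it holds for all $\alpha\in\mathrm{Aut}(\Gamma_r)$.

*Conclusion.* Let $L$ be as in the statement. By (F2), $L=\alpha(L_0)$ for some automorphism $\alpha$, where $L_0=\langle\!\langle b_1,\dots,b_r\rangle\!\rangle$. The map $\varphi\alpha$ kills each $b_i$, and $\gamma_1$ is the constant loop. So $L_0\le L(\varphi\alpha)$, and equality holds by the Hopf property. By (2), $L=L(\varphi)$. ∎

### 5.4. The group

Take $w$ from Proposition 5.3. Put $Q_k=F/\langle\!\langle w^{2^k}\rangle\!\rangle$ for $k\ge0$, with the discrete topology, and let
$$G=\varprojlim Q_k .$$
This is a Polish group, and the natural map $F\to G$ has dense image. The map is injective, because $F$ is residually a finite $2$-group and every homomorphism from $F$ to a finite $2$-group factors through some $Q_k$. Since $w^{2^k}\to1$, the subgroup $F$ is nondiscrete. By Theorem A, $G$ contains a dense $\Gamma_g$ for every $g\ge r+1$.

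Now let $g\le r$, and let $\rho:\Gamma_g\to G$ have dense image. Its coordinates $\rho_k:\Gamma_g\to Q_k$ are surjective. By Lemma 5.1, for all large $k$ the map $\rho_k$ lifts to some $\psi_k:\Gamma_g\to F$. The free group $\psi_k(\Gamma_g)$ surjects onto $Q_0$, and hence onto $(\mathbb Z/2)^r$. By (F2), $g=r$ and this free group has rank $r$.

We have $\ker\psi_k\le\ker\rho_0$. By Proposition 5.3, the subgroup $L=\ker\psi_k$ is therefore independent of $k$. It is nontrivial, because $\Gamma_r$ is not free. It lies in $\ker\rho_k$ for all large $k$, so it lies in $\ker\rho$. Thus $\rho$ is not injective. This proves Theorem B. ∎

## 6. Proof of Theorem D

Let $\mathcal T$ be the group of upper triangular matrices $(M_{ij})_{i,j\ge0}$ over the $5$-adic integers with invertible diagonal entries. As the inverse limit of its groups of upper left corners, it is a metrizable profinite group. Writing $E_{ij}$ for the matrix units, define
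$$A=\mathrm{diag}(2^i)_{i\ge0}+\sum_{i\text{ even}}E_{i,i+1},\qquad B=\mathrm{diag}(3^i)_{i\ge0}+\sum_{i\text{ odd}}E_{i,i+1}.$$

**Lemma 6.1.** *The matrices $A,B$ freely generate a free subgroup of $\mathcal T$.*

*Proof.* This is a variant of Magnus's classical leading-term argument. Both matrices are block diagonal with blocks of size at most two, so all their powers are upper bidiagonal. For $m\ne0$ and even $i$,
$$(A^m)_{i,i+1}=\frac{2^{(i+1)m}-2^{im}}{2^{i+1}-2^i}\ne0 .$$
Similarly $(B^m)_{i,i+1}\ne0$ for $m\ne0$ and odd $i$.

Let $M_1\cdots M_s$ be an alternating product of nonzero powers of $A$ and $B$, with $s\ge1$. Put $j=0$ if $M_1$ is a power of $A$, and $j=1$ otherwise. The $(j,j+s)$ entry of the product is $\prod_{k=1}^s(M_k)_{j+k-1,\,j+k}$, which is nonzero. ∎

Let $\Pi=\langle a,b\mid[a,b]^2\rangle$, with the discrete topology. This is the cocompact Fuchsian group of a torus with one cone point of order two, so it contains no $\mathbb Z^2$. Define $\chi:\Pi\to\mathbb Q^\times$ by $\chi(a)=2$ and $\chi(b)=3$. Its image is isomorphic to $\mathbb Z^2$. Put
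$$G=\overline{\langle(a,A),(b,B)\rangle}\le\Pi\times\mathcal T .$$

The group $G$ is second countable, totally disconnected and locally compact. It has a dense $F_2$ by Lemma 6.1. It is nondiscrete, because the compact subgroup $G\cap(\{1\}\times\mathcal T)$ contains the element $(1,[A,B]^2)$, which has infinite order.

Projection to $\Pi$ followed by $\chi$ gives a continuous epimorphism $\bar\chi$ from $G$ onto the discrete group $\chi(\Pi)\cong\mathbb Z^2$. Moreover,
$$M_{ii}=\chi(q)^i\qquad\text{for all }(q,M)\in G\text{ and }i\ge0,\tag{3}$$
because these equations define a closed subgroup of $\Pi\times\mathcal T$ containing both generators.

**Lemma 6.2.** *Every subgroup of $G$ isomorphic to $\mathbb Z^2$ lies in $\ker\bar\chi$.*

*Proof.* Let $(q,M)\in G$ with $\chi(q)\ne1$, and suppose that $(1,U)\in G$ commutes with it. Since $\chi(q)$ is a positive rational number, (3) shows that each upper left corner of $M$ has pairwise distinct eigenvalues in $\mathbb Q_5$. The corresponding corner of $U$ commutes with it, and so is diagonalizable. By (3) that corner is also unipotent, so it is the identity. Hence $U=1$.

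Thus the centralizer of $(q,M)$ in $G$ embeds in $\Pi$, and so contains no $\mathbb Z^2$. ∎

A dense subgroup of $G$ maps onto $\mathbb Z^2$ under $\bar\chi$. By Lemma 6.2, a subgroup isomorphic to $\mathbb Z^2*\mathbb Z$ has cyclic image, and one isomorphic to $\mathbb Z^2*\cdots*\mathbb Z^2$ has trivial image. Neither is dense. These groups are limit groups, being free products of finitely generated free abelian groups. This proves Theorem D. ∎
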